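\documentclass[11pt]{article}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{natbib}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\X}{\mathcal X}
\newcommand{\Y}{\mathcal Y}
\newcommand{\F}{\mathcal F}
\newcommand{\W}{\mathcal W}
\newcommand{\V}{\mathcal V}
\newcommand{\Wbar}{\overline{\mathcal W}}
\newcommand{\Ch}{\mathfrak C}
\newcommand{\Gen}{\mathfrak G}
\newcommand{\bx}{\mathbf x}
\newcommand{\bu}{\mathbf u}
\newcommand{\bv}{\mathbf v}
\newcommand{\E}{\mathbb E}
\newcommand{\N}{\mathbb N}
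\newcommand{\1}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\fb}{\mathrm{fb}}
\DeclareMathOperator{\supp}{supp}

\title{Strong duality and capacity for arbitrary compound channels}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A compound channel is a family of memoryless channels, one of which is in use throughout a transmission and is known to neither terminal. For finite alphabets its capacity is $\max_P\inf_W I(P,W)$. It has been known since 1961 that this formula can fail for infinite output alphabets. We determine the capacity with no assumption on the alphabets or the family. The classical formula becomes correct once the family is replaced by its weak-$*$ closure among finitely additive measures, taken at all block lengths simultaneously. The proof rests on a strong duality: the least mutual information on this closure equals the best worst-case information available to a receiver that observes a finite training sequence and then quantizes its outputs one at a time. Such receivers therefore achieve the capacity of every compound channel. For finite input alphabets we also prove a strong converse, with a remainder of order $\sqrt n$ that is uniform over all families, and we determine the feedback capacity. Examples show that no fixed amount of training suffices.
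\end{abstract}

\section{Introduction}

Let $\X$ be a nonempty set of input letters and $(\Y,\F)$ a measurable space of outputs. A \emph{channel} is a family $W=(W_x)_{x\in\X}$ of probability measures on $\F$, and $\Ch$ denotes the set of all channels. Used without memory, $W$ turns a word $\bx\in\X^n$ into an output with law $W_\bx=W_{x_1}\otimes\dots\otimes W_{x_n}$. A \emph{compound channel} is any nonempty set $\W\subseteq\Ch$.

An $(n,M,\eps)$-code for $\W$ consists of words $\bx(1),\dots,\bx(M)\in\X^n$ and disjoint measurable sets $D_1,\dots,D_M\subseteq\Y^n$ such that $W_{\bx(m)}(D_m)\ge1-\eps$ for all $m$ and all $W\in\W$. Let $M(n,\eps)$ be the supremum of the sizes of such codes. The capacity is
\begin{equation}\label{eq:C}
C=\lim_{\eps\downarrow0}\liminf_{n\to\infty}\frac1n\log M(n,\eps).
\end{equation}

For finite $\X$ and $\Y$, \citet{BBT} and \citet{Wolf60} proved that
\begin{equation}\label{eq:BBT}
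C=\sup_P\inf_{W\in\W}I(P,W),
\end{equation}
where $I(P,W)$ is the mutual information between an input with law $P$ and the corresponding output. The right-hand side is always an upper bound. However, \citet{Kesten} showed that it can exceed $C$ when $\Y$ is infinite, even if $\X$ is finite. Every member of $\W$ may be noiseless while the receiver is unable to find out which outputs belong to which input.

Formulas like \eqref{eq:BBT} are known when the family can be approximated by finite ones. Examples are the Gaussian classes of \citet{RV} and the energy-constrained classes of \citet{CNR}; see also the separability condition of \citet{FL} and the survey of \citet{LN}. Results for general alphabets concern neighbouring models. \citet{Csiszar} lets the channel vary from letter to letter, and the information-spectrum formula of \citet{LC} assumes that the receiver knows the channel. One can also always quantize blocks of outputs and apply Fano's inequality. This expresses $C$ as a limit of optimization problems over input laws on $\X^n$ and partitions of $\Y^n$, but it does not say which inputs or receivers are optimal. To our knowledge, no replacement for \eqref{eq:BBT} that keeps a single-letter input law has been available for arbitrary families. This paper gives one.

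A natural attempt is to close the family of one-letter laws in the weak-$*$ topology on finitely additive measures. \citet{LRR} and \citet{RLRR} use such closures to obtain attained minima, without assumptions, in testing problems with one observation. For channels the resulting value is too small (Example~\ref{ex:labels}), because a receiver can compare different outputs with one another. We therefore close the laws $W_\bx$ for all words $\bx$ at once. The topology is the one that \citet{LS} introduced to study consistent estimation.

\subsection*{Summary of the main results}

Write $\Wbar$ for this closure, and $I(P,\omega)$ for the lower semicontinuous extension of mutual information to its points. A \emph{front end} $\phi$ consists of a finite training word and a finite quantizer for a single output, where the quantizer may depend on the outputs of the training word. Write $I_\phi(P,W)$ for the average mutual information that survives it. Section~\ref{sec:prelim} has the precise definitions.

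\begin{enumerate}
\item Theorem~\ref{thm:duality} shows that for every $\W$ and every finitely supported $P$,
\[
\sup_\phi\inf_{W\in\W}I_\phi(P,W)=\min_{\omega\in\Wbar}I(P,\omega).
\]
\item Theorem~\ref{thm:capacity} shows that for \emph{arbitrary} $\X$, $\Y$ and $\W$,
\[
C=\sup_P\min_{\omega\in\Wbar}I(P,\omega).
\]
The capacity is achieved by training, quantizing letter by letter, and using an ordinary finite-alphabet code.
\end{enumerate}

More can be said when $\X$ is finite.

\begin{enumerate}
\item[3.] For every $\eps<1$ we have $\log M(n,\eps)\le nC+O(\sqrt n)$, with a constant that depends only on $|\X|$ and $\eps$ (Theorem~\ref{thm:strong}).
\item[4.] With feedback the capacity is $\min_{\omega\in\Wbar}\sup_PI(P,\omega)$, and a strong converse holds again (Theorem~\ref{thm:feedback}).
\item[5.] If the outputs are discrete and their names are unknown, the capacity has a closed form. Outputs whose probabilities are not bounded below count as a single symbol (Theorem~\ref{thm:labels}).
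\end{enumerate}

The main step is Lemma~\ref{lem:sim}. For any finitely many events concerning blocks of outputs, it constructs one front end from whose output \emph{every} channel can be simulated well enough to reproduce the probabilities of those events. Its proof adapts the row-sampling idea of \citet{FKV}, with the training outputs as the sampled rows.

Section~\ref{sec:prelim} collects definitions and classical facts. Section~\ref{sec:duality} proves the duality, and Section~\ref{sec:capacity} derives the coding theorems. Section~\ref{sec:examples} contains further examples. Routine proofs are in the appendix.

\section{Preliminaries}\label{sec:prelim}

Logarithms are natural. An \emph{input law} $P$ is always a finitely supported probability on $\X$. With $H(\cdot\mid\cdot)$ denoting relative entropy and $PW=\sum_xP(x)W_x$, we have
\[
I(P,W)=\sum_xP(x)H(W_x\mid PW)\in[0,\log|\supp P|].
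\]
A channel $W'$ is a \emph{degraded version} of a finite-output channel $V$ on $S\subseteq\X$ if there are probability measures $K_j$ with $W'_x=\sum_jV_x(j)K_j$ for all $x\in S$. Data processing then gives $I(P,W')\le I(P,V)$ whenever $\supp P\subseteq S$.

A \emph{test} is a pair $(\bx,A)$ with $\bx\in\X^n$ and $A\in\F^{\otimes n}$ for some $n\ge1$. We identify a channel $W$ with the array of numbers $W_\bx(A)$, indexed by all tests.

\begin{definition}[Generalized channels]
Let $\Gen$ be the closure of $\Ch$ under pointwise convergence of these arrays, and let $\Wbar\subseteq\Gen$ be the closure of $\W$. For $\omega\in\Gen$ put
\begin{equation}\label{eq:envelope}
I(P,\omega)=\sup_{U}\ \inf_{W\in U\cap\Ch}I(P,W),
\end{equation}
where $U$ ranges over the neighbourhoods of $\omega$.
\end{definition}

Both $\Gen$ and $\Wbar$ are compact by Tychonoff's theorem. Each $\omega_\bx$ is a finitely additive probability on $\F^{\otimes n}$. Convergence in $\Gen$ is weak-$*$ convergence of every $\omega_\bx$, since bounded measurable functions are uniform limits of simple ones. A point of $\Gen$ need not be determined by its one-letter laws.

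By construction $I(P,\cdot)$ is lower semicontinuous on $\Gen$. On $\Ch$, ordinary mutual information is a supremum over finite partitions of $\Y$ \citep[Chapter~4]{PW}, and so it is already lower semicontinuous. Hence \eqref{eq:envelope} does extend it.

\begin{definition}[Front ends]
A front end $\phi=(\bu,q)$ consists of a training word $\bu\in\X^k$, $k\ge0$, and a measurable map $q$ from $\Y\times\Y^k$ to a finite set. For $W\in\Ch$ and $z\in\Y^k$, define the finite-output channel $W^z$ by
\[
W^z_x(j)=W_x\{y:q(y,z)=j\},
\qquad\text{and set}\qquad
I_\phi(P,W)=\int I(P,W^z)\,W_\bu(dz).
\]
\end{definition}

The integrand is measurable by Fubini's theorem. The two lemmas of this section are proved in Appendix~\ref{app}.

\begin{lemma}\label{lem:front}
For all $P$ and $\phi$, the function $I_\phi(P,\cdot)$ extends continuously to $\Gen$, and $I_\phi(P,\omega)\le I(P,\omega)$ there. Given finitely many front ends $\phi_i$, there is a front end $\phi$ with $I_\phi\ge\max_iI_{\phi_i}$ for all $P$ and $\omega$.
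\end{lemma}

We use the classical coding theorem in the following form \citep[Chapter~10]{CK}.

\begin{theorem}[Finite alphabets]\label{thm:finite}
Fix finite input and output alphabets, an input law $P$, and numbers $0<R<R'$ and $\eps>0$. For all large $\ell$ there is an $(\ell,M,\eps)$-code with $M\ge e^{\ell R}$ for the family $\{V:I(P,V)\ge R'\}$. Its codewords can be taken to have a common type, which tends to $P$ as $\ell\to\infty$.
\end{theorem}

For finite $\X$, a \emph{feedback code} chooses the $i$th input as a measurable function of the message $m$ and the previous outputs. Let $E_{m,\bx}\subseteq\Y^n$ be the set of output words along which it sends $\bx$. The probability of decoding $m$ correctly is
\begin{equation}\label{eq:fbsuccess}
\sum_{\bx\in\X^n}W_\bx(D_m\cap E_{m,\bx}),
\end{equation}
which extends continuously to $\Gen$. We define $M_\fb(n,\eps)$ and $C_\fb$ as in \eqref{eq:C}.

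The following converses for a single channel are classical. We record versions whose constants do not depend on the channel.

\begin{lemma}\label{lem:single}
Let $W\in\Ch$ and $0\le\eps<1$, and consider a code of length $n$ and size $M$. In \textup{(b)} and \textup{(c)}, assume $|\X|=a<\infty$.
\begin{enumerate}
\item[\textup{(a)}] If the average error on $W$ is at most $\eps$ and $P$ is the average type of the codewords, then $(1-\eps)\log M\le nI(P,W)+\log2$.
\item[\textup{(b)}] If the maximal error on $W$ is at most $\eps$ and all codewords have type $P$, then
\[
\log M\le nI(P,W)+\sqrt{\frac{2(a+1)n}{1-\eps}}+\log\frac2{1-\eps}.
\]
\item[\textup{(c)}] For a feedback code with maximal error at most $\eps$ on $W$ and $n\ge2$,
\[
\log M\le n\sup_PI(P,W)+r(n,\eps),
\]
where $r(n,\eps)=\sqrt{2n(1+\log^2(an))/(1-\eps)}+2+\log(2/(1-\eps))$.
\end{enumerate}
\end{lemma}

\section{Strong duality for mutual information}\label{sec:duality}

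Lemma~\ref{lem:front} gives the weak duality
\begin{equation}\label{eq:weak}
\inf_{W\in\W}I_\phi(P,W)=\min_{\omega\in\Wbar}I_\phi(P,\omega)\le\min_{\omega\in\Wbar}I(P,\omega)
\end{equation}
for every front end. The left-hand side will be an achievable rate, and the right-hand side will supply the converse. There is no gap between them once $\phi$ is optimized.

\begin{theorem}\label{thm:duality}
For every compound channel $\W$ and every input law $P$,
\begin{equation}\label{eq:duality}
\sup_\phi\inf_{W\in\W}I_\phi(P,W)=\min_{\omega\in\Wbar}I(P,\omega).
\end{equation}
Moreover, $I(P,\omega)=\sup_\phi I_\phi(P,\omega)$ for every $\omega\in\Gen$.
\end{theorem}

A simple example explains why training appears on the left and long words on the right.

\begin{example}\label{ex:labels}
Let $\X=\{0,1\}$ and $\Y=[0,1]$. Let $\W$ consist of all channels with $W_0=\delta_s$ and $W_1=\delta_t$, where $s\ne t$. Every finite partition of $\Y$ has a cell containing two points. Hence front ends without training have worst-case information zero. For the same reason, the weak-$*$ closure of the pairs $(W_0,W_1)$ contains a pair of equal measures.

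Yet $C=\log2$: send one $0$, and compare every later output with the first. The closure $\Wbar$ retains this fact. For the diagonal $A\subseteq\Y^2$, each $\omega\in\Wbar$ has $\omega_{00}(A)=1$ and $\omega_{01}(A)=0$.
\end{example}

The proof of Theorem~\ref{thm:duality} depends on the next lemma. Its front end is chosen before the channel, and its error bound is uniform over $\Ch$.

\begin{lemma}[Simulation]\label{lem:sim}
Let $S\subseteq\X$ be finite and nonempty, let $(\bx^1,A_1),\dots,(\bx^r,A_r)$ be tests with letters in $S$, and let $\delta>0$. There is a front end $(\bu,q)$ with the following property. For every $W\in\Ch$ there are channels $\widetilde W^z\in\Ch$, each a degraded version of $W^z$ on $S$, such that
\[
\int\max_{\ell\le r}\bigl|\widetilde W^z_{\bx^\ell}(A_\ell)-W_{\bx^\ell}(A_\ell)\bigr|\,W_\bu(dz)\le\delta .
\]
\end{lemma}

\begin{proof}
Replacing $A_\ell$ by $A_\ell\times\Y\times\dots\times\Y$ and lengthening $\bx^\ell$, we may assume that all tests have the same length $n\ge2$. Put $a=|S|$. For $\ell\le r$, $i\le n$ and $w\in\Y^{n-1}$, define
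\[
f_{\ell,i,w}(y)=\1_{A_\ell}(w_1,\dots,w_{i-1},y,w_i,\dots,w_{n-1}).
\]

We first construct the front end. Fix $N\in\N$. The training word lists every word $\bv\in S^{n-1}$ exactly $N$ times. Its output $z$ thus consists of blocks $z_{t,\bv}\in\Y^{n-1}$, for $t\le N$ and $\bv\in S^{n-1}$. Under $W_\bu$ these are independent, and $z_{t,\bv}$ has law $W_\bv$. Set
\[
q(y,z)=\bigl(f_{\ell,i,z_{t,\bv}}(y)\bigr)_{\ell,i,t,\bv}.
\]
This map is measurable, has finite range, and does not depend on $W$.

Now fix $W$. Put $\mu=a^{-1}\sum_{x\in S}W_x$ and $p_x=dW_x/d\mu\in[0,a]$ for $x\in S$. For given $z$, let $\tilde p_x\in[0,a]$ be the conditional expectation of $p_x$ under $\mu$ given $q(\cdot,z)$. Define
\[
\widetilde W^z_x=\tilde p_x\,\mu=\sum_jW^z_x(j)\,\mu\bigl(\,\cdot\mid q(\cdot,z)=j\bigr),\qquad x\in S,
\]
where cells of $\mu$-measure zero are omitted. For $x\notin S$ put $\widetilde W^z_x=W_x$. Then $\widetilde W^z$ is a degraded version of $W^z$ on $S$. The formula and Fubini's theorem show that $z\mapsto\widetilde W^z_{\bx^\ell}(A_\ell)$ is measurable. In $L^2(\mu)$, the residual $h_x=p_x-\tilde p_x$ satisfies
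\begin{equation}\label{eq:orth}
\|h_x\|^2\le\|p_x\|^2\le a,
\qquad
\langle f_{\ell,i,z_{t,\bv}},h_x\rangle=0\quad\text{for all }\ell,i,t,\bv.
\end{equation}
The orthogonality holds because each $f_{\ell,i,z_{t,\bv}}$ is a coordinate of $q(\cdot,z)$.

Write $\bx^\ell=(x_1,\dots,x_n)$ and replace the factors of $W_{\bx^\ell}$ one at a time. This gives
\[
W_{\bx^\ell}(A_\ell)-\widetilde W^z_{\bx^\ell}(A_\ell)=\sum_{i=1}^n\int\langle f_{\ell,i,w},h_{x_i}\rangle\,\lambda_i(dw),
\]
where $\lambda_i=\widetilde W^z_{x_1}\otimes\dots\otimes\widetilde W^z_{x_{i-1}}\otimes W_{x_{i+1}}\otimes\dots\otimes W_{x_n}$. Since $\lambda_i\le a^{n-1}\mu^{\otimes(n-1)}$, the Cauchy--Schwarz inequality yields
\begin{equation}\label{eq:tele}
\bigl|W_{\bx^\ell}(A_\ell)-\widetilde W^z_{\bx^\ell}(A_\ell)\bigr|
\le a^{n-1}\sum_{i=1}^n\left(\int\langle f_{\ell,i,w},h_{x_i}\rangle^2\,\mu^{\otimes(n-1)}(dw)\right)^{1/2}.
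\end{equation}

To bound these integrals, fix $\ell$ and $i$, drop them from the notation, and consider the kernels
\begin{align*}
\Gamma(y,y')&=\int f_w(y)f_w(y')\,\mu^{\otimes(n-1)}(dw),\\
\widehat\Gamma_z(y,y')&=\frac1N\sum_{t=1}^N\frac1{a^{n-1}}\sum_{\bv\in S^{n-1}}f_{z_{t,\bv}}(y)f_{z_{t,\bv}}(y').
\end{align*}
We have $\mu^{\otimes(n-1)}=a^{-(n-1)}\sum_\bv W_\bv$. So for fixed $(y,y')$, the second kernel is an average of $N$ independent $[0,1]$-valued variables with mean $\Gamma(y,y')$. By Fubini's theorem,
\begin{equation}\label{eq:variance}
\int\|\Gamma-\widehat\Gamma_z\|^2_{L^2(\mu\otimes\mu)}\,W_\bu(dz)\le\frac1N .
\end{equation}
By \eqref{eq:orth}, $\langle\widehat\Gamma_z,h_x\otimes h_x\rangle=0$. Hence, for every $z$ and every $x\in S$,
\[
\int\langle f_w,h_x\rangle^2\,\mu^{\otimes(n-1)}(dw)
=\langle\Gamma-\widehat\Gamma_z,h_x\otimes h_x\rangle
\le a\,\|\Gamma-\widehat\Gamma_z\|_{L^2(\mu\otimes\mu)} .
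\]
This bound holds for each $z$ separately, so the dependence of $h_x$ on $z$ does no harm.

Insert it in \eqref{eq:tele}, sum over $\ell$, and apply Jensen's inequality with \eqref{eq:variance}. The integral in the statement is at most $rn\,a^{n-1/2}N^{-1/4}$, which is below $\delta$ for large $N$.
\end{proof}

\begin{corollary}\label{cor:local}
Let $U$ be a neighbourhood of $\omega\in\Gen$, let $S\subseteq\X$ be finite, and let $\gamma>0$. There are a front end $(\bu,q)$ and a neighbourhood $U'$ of $\omega$ with the following property. For every $W\in U'\cap\Ch$, on a set of $z$ of $W_\bu$-probability at least $1-\gamma$, some degraded version of $W^z$ on $S$ belongs to $U\cap\Ch$.
\end{corollary}

\begin{proof}
The set $U$ contains all points within $2\eta$ of $\omega$ on some finite list of tests, for some $\eta>0$. Enlarge $S$ to contain their letters. Let $U'$ be the set of points within $\eta$ of $\omega$ on these tests. Apply Lemma~\ref{lem:sim} with $\delta=\eta\gamma$, and then Markov's inequality.
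\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:duality}]
We begin with the last claim. By Lemma~\ref{lem:front} we only need $\sup_\phi I_\phi(P,\omega)\ge I(P,\omega)$. Let $0\le b<I(P,\omega)$ and $\gamma\in(0,1)$. Choose a neighbourhood $U$ of $\omega$ with $I(P,\cdot)\ge b$ on $U\cap\Ch$. Apply Corollary~\ref{cor:local} with $S=\supp P$.

For $W\in U'\cap\Ch$, data processing gives $I(P,W^z)\ge b$ with probability at least $1-\gamma$. Thus $I_\phi(P,W)\ge(1-\gamma)b$. Since $\Ch$ is dense and $I_\phi$ is continuous, $I_\phi(P,\omega)\ge(1-\gamma)b$. Letting $\gamma\downarrow0$ and $b\uparrow I(P,\omega)$ proves the claim.

The minimum in \eqref{eq:duality} is attained by compactness and lower semicontinuity. Let $b$ be smaller than it. By the first part, the open sets $\{\omega:I_\phi(P,\omega)>b\}$ cover $\Wbar$. Take a finite subcover and combine its front ends as in Lemma~\ref{lem:front}. The resulting $\phi$ has $I_\phi(P,\cdot)>b$ on all of $\Wbar$. Together with \eqref{eq:weak}, this proves \eqref{eq:duality}.
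\end{proof}

In \eqref{eq:envelope}, the channels that approximate $\omega$ may depend on $P$. For feedback we need them not to.

\begin{proposition}\label{prop:recovery}
Let $U$ be a neighbourhood of $\omega\in\Gen$, let $P_1,\dots,P_r$ be input laws, and let $\delta>0$. There is $W'\in U\cap\Ch$ with $I(P_i,W')\le I(P_i,\omega)+\delta$ for all $i$.
\end{proposition}

\begin{proof}
Put $B=\max_i\log|\supp P_i|$ and let $\gamma\in(0,1)$. Shrink $U$ so that $I(P_i,\cdot)\ge I(P_i,\omega)-\gamma$ on $U\cap\Ch$ for all $i$. Apply Corollary~\ref{cor:local} with $S=\bigcup_i\supp P_i$. By Lemma~\ref{lem:front} we can choose $W\in U'\cap\Ch$ with $I_\phi(P_i,W)\le I(P_i,\omega)+\gamma$ for all $i$.

Let $G$ be the set of $z$ given by the corollary, and put $\Delta_i(z)=I(P_i,W^z)-I(P_i,\omega)$. Then $\Delta_i\ge-\gamma$ on $G$, $\Delta_i\ge-B$ everywhere, and $\int\Delta_i\,dW_\bu\le\gamma$. Therefore
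\[
\int_G\sum_i(\Delta_i+\gamma)\,dW_\bu\le r\gamma(2+B).
\]
The summands are nonnegative on $G$, so some $z\in G$ has $\max_i\Delta_i(z)\le r\gamma(2+B)/(1-\gamma)$. This is at most $\delta$ for small $\gamma$. Take for $W'$ the degraded version of $W^z$ that lies in $U$.
\end{proof}

\section{Capacity of compound channels}\label{sec:capacity}

We first treat the general case, then finite inputs without and with feedback. The last two subsections evaluate the formula in settings where finitely additive measures disappear from the answer.

\subsection{When the alphabets are arbitrary}

\begin{theorem}\label{thm:capacity}
For every compound channel,
\[
C=\sup_P\min_{\omega\in\Wbar}I(P,\omega)=\sup_P\sup_\phi\inf_{W\in\W}I_\phi(P,W).
\]
The capacity for average error has the same value.
\end{theorem}

\begin{proof}
The second equality is Theorem~\ref{thm:duality}. Denote the common value by $C^*$.

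For the converse, take a code with average error at most $\eps<1$ on every $W\in\W$. Let $P$ be the average type of its codewords, and let $\omega\in\Wbar$ minimize $I(P,\cdot)$. The average error is continuous on $\Gen$, so it is at most $\eps$ at $\omega$. For small $\eta>0$, \eqref{eq:envelope} provides $W'\in\Ch$ with average error at most $\eps+\eta$ and $I(P,W')\le C^*+\eta$. Apply Lemma~\ref{lem:single}(a) to $W'$ and let $\eta\downarrow0$. We obtain $(1-\eps)\log M\le nC^*+\log2$.

For the direct part, fix $\eps>0$, an input law $P$ with support $S$, a front end $\phi=(\bu,q)$, and positive numbers $R<R'$ and $\gamma$ with $R'+\gamma\le\inf_{W\in\W}I_\phi(P,W)$. The sender first transmits $\bu$ a total of $m$ times, producing independent outputs $Z_1,\dots,Z_m$. It then transmits $\ell$ frames of $m$ letters from $S$. The receiver applies $q(\cdot,Z_j)$ to the $j$th output of every frame. Given $Z_1,\dots,Z_m$, the frames pass through the memoryless finite-alphabet channel
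\[
V=W^{Z_1}\otimes\dots\otimes W^{Z_m},
\qquad\text{and}\qquad
I(P^{\otimes m},V)=\sum_{j=1}^mI(P,W^{Z_j}).
\]
The summands are independent, lie in $[0,\log|S|]$, and have mean at least $R'+\gamma$. By Chebyshev's inequality, uniformly over $W\in\W$,
\begin{equation}\label{eq:outage}
\Pr\bigl\{I(P^{\otimes m},V)<mR'\bigr\}\le\frac{\log^2|S|}{m\gamma^2}.
\end{equation}

Fix $m$ so that this is at most $\eps/2$. For large $\ell$, Theorem~\ref{thm:finite} gives a code on the frames with at least $e^{\ell mR}$ messages and maximal error at most $\eps/2$ for every $V$ with $I(P^{\otimes m},V)\ge mR'$. The whole scheme has maximal error at most $\eps$ on $\W$. Its length is $m\ell$ plus a constant, and intermediate lengths are reached by padding. Hence $\liminf_nn^{-1}\log M(n,\eps)\ge R$, and so $C\ge C^*$.
\end{proof}

\begin{remark}
Suppose that codewords must satisfy $\sum_ic(x_i)\le n\beta$, where $c:\X\to[0,\infty)$ and $c(x_0)<\beta$ for some $x_0$. The theorem then holds with the supremum restricted to $\E_Pc\le\beta$. The converse is unchanged. In the direct part, mix $P$ with a small mass at $x_0$, which by concavity costs little information, and use the constant type codes of Theorem~\ref{thm:finite}. Training has a fixed total cost.
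\end{remark}

\subsection{When the input alphabet is finite}

\begin{theorem}[Strong converse]\label{thm:strong}
If $|\X|=a<\infty$, then for every $\W$, every $n$ and every $\eps\in(0,1)$,
\[
\log M(n,\eps)\le nC+\sqrt{\frac{2(a+1)n}{1-\eps}}+a\log(n+1)+\log\frac2{1-\eps}.
\]
In particular, $n^{-1}\log M(n,\eps)\to C$ for every $\eps\in(0,1)$.
\end{theorem}

\begin{proof}
An $(n,M,\eps)$-code has a subcode of size at least $M/(n+1)^a$ whose codewords share a type $P$. By Theorem~\ref{thm:capacity}, some $\omega\in\Wbar$ has $I(P,\omega)\le C$. By continuity and \eqref{eq:envelope}, for small $\eta>0$ there is $W'\in\Ch$ on which the subcode has maximal error at most $\eps+\eta$, and for which $I(P,W')\le C+\eta$. Apply Lemma~\ref{lem:single}(b) and let $\eta\downarrow0$.
\end{proof}

Maximal error is essential here. For average error the strong converse can fail even for finite alphabets and finite families \citep{AW}.

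\subsection{When there is feedback}

For finite alphabets, feedback exchanges the supremum and the infimum in \eqref{eq:BBT}; see \citet{Wolf78} and \citet{SP}. The same is true on $\Wbar$.

\begin{theorem}\label{thm:feedback}
If $\X$ is finite, then
\[
C_\fb=\min_{\omega\in\Wbar}\sup_PI(P,\omega).
\]
Moreover, $\log M_\fb(n,\eps)\le nC_\fb+r(n,\eps)$ for all $n\ge2$ and $\eps\in(0,1)$, where $r(n,\eps)=O(\sqrt n\log n)$ is given in Lemma~\ref{lem:single}.
\end{theorem}

\begin{proof}
Denote the right-hand side by $K$. The minimum is attained, at $\omega$ say, because a supremum of lower semicontinuous functions is lower semicontinuous.

For the converse, note that the functions $P\mapsto I(P,W)$, $W\in\Ch$, are uniformly equicontinuous. Indeed, two input laws at total variation distance $t$ can each be written as $(1-t)P_0+tP_1$ with the same $P_0$. With $h$ the binary entropy, concavity and the chain rule give
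\[
(1-t)I(P_0,W)\le I\bigl((1-t)P_0+tP_1,W\bigr)\le(1-t)I(P_0,W)+t\log|\X|+h(t).
\]
Apply Proposition~\ref{prop:recovery} to a fine finite net of input laws. It shows that every neighbourhood of $\omega$ contains some $W'\in\Ch$ with $\sup_PI(P,W')\le K+\eta$. By \eqref{eq:fbsuccess}, a feedback code with maximal error $\eps$ on $\W$ has maximal error at most $\eps+\eta$ near $\omega$. Lemma~\ref{lem:single}(c) and $\eta\downarrow0$ give $\log M\le nK+r(n,\eps)$.

For the direct part, let $0<R<R'<R'+2\gamma<K$. By Theorem~\ref{thm:duality}, the open sets $\{\omega':I_\phi(P,\omega')>R'+2\gamma\}$, indexed by $P$ and $\phi$, cover $\Wbar$. A finite subcover and Lemma~\ref{lem:front} yield input laws $P_1,\dots,P_r$ and one front end $\phi$ such that
\[
\max_iI_\phi(P_i,W)>R'+2\gamma\qquad\text{for all }W\in\W.
\]
Train as in the proof of Theorem~\ref{thm:capacity}. As in \eqref{eq:outage}, for large $m$ the frame channel $V$ satisfies $\max_iI(P_i^{\otimes m},V)\ge m(R'+\gamma)$ with probability at least $1-\eps/3$.

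Next send every frame in $\X^m$ a fixed number $N$ of times. Thanks to feedback, both terminals can compute the empirical estimate $\widehat V$ of $V$ and the first index $i$ that maximizes $I(P_i^{\otimes m},\widehat V)$. Mutual information is uniformly continuous on stochastic matrices of a given size. So for large $N$, chosen independently of $W$, we have $I(P_i^{\otimes m},V)\ge mR'$ with probability at least $1-2\eps/3$.

The terminals now use the code that Theorem~\ref{thm:finite} provides for $P_i^{\otimes m}$, with error $\eps/3$. Both preliminary phases have fixed length, so the rate $R$ is achieved.
\end{proof}

\subsection{When $\W$ is weakly compact}

The classical formula is recovered under a familiar compactness assumption.

\begin{corollary}
Let $\Y$ be Polish with its Borel sigma algebra. Suppose that $\W$ is compact for the topology of weak convergence of each $W_x$. Then \eqref{eq:BBT} holds.
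\end{corollary}

\begin{proof}
Each $\omega\in\Wbar$ is the limit of a net in $\W$, and a subnet converges weakly to some $W\in\W$. Thus $\omega_x$ and $W_x$ agree on bounded continuous functions. Consequently every net in $\Ch$ that converges to $\omega$ converges weakly to $W$. Relative entropy is jointly weakly lower semicontinuous, so $I(P,\omega)\ge I(P,W)$. Now apply Theorem~\ref{thm:capacity}.
\end{proof}

\subsection{When the output labels are unknown}

Let $\X$ be finite, and let $\V$ be any nonempty family of channels from $\X$ to $\N$. Suppose that the output symbols reach the receiver under unknown names. Formally, $\Y=[0,1]$, and $\W$ consists of the images $\pi V$ of all $V\in\V$ under all injections $\pi:\N\to[0,1]$.

Call $b\in\N$ \emph{light} if $\max_xV_x(b)<\delta$, and \emph{heavy} otherwise. Let $V^{[\delta]}$ be obtained from $V$ by merging all light symbols into one.

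\begin{theorem}\label{thm:labels}
In this setting, $C=\sup_P\sup_{\delta>0}\inf_{V\in\V}I(P,V^{[\delta]})$.
\end{theorem}

\begin{proof}
Fix $P$ and put $a=|\X|$. By Theorem~\ref{thm:capacity} it suffices to show that $\sup_\phi\inf_{W\in\W} I_\phi(P,W)$ equals $J=\sup_\delta\inf_VI(P,V^{[\delta]})$.

For the lower bound, let the training word contain each letter $k$ times. Let $q(y,z)$ be the first index $t$ with $z_t=y$, or $0$ if there is none. There are at most $a/\delta$ heavy symbols, so all of them occur during training with probability at least $1-a(1-\delta)^k/\delta$. On that event $V^{[\delta]}$ is a degraded version of $W^z$. Letting $k\to\infty$ gives the lower bound $J$.

For the upper bound, fix a front end with training length $k$, and fix $V$ and $\delta$. Choose the labels $\pi(b)$ independently and uniformly in $[0,1]$, so that $\pi$ is almost surely injective, and put $W=\pi V$. Let $T\subseteq\N$ consist of the heavy symbols and those that occur during training. Condition on the symbols that occur during training and on the labels of $T$. This determines $z$. The variables $q(\pi(b),z)$, $b\notin T$, are then independent with a common law $\lambda$.

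Let $G$ be the degraded version of $V^{[\delta]}$ that sends a heavy $b$ to $q(\pi(b),z)$ and the merged symbol to a draw from $\lambda$. Then
\[
W^z_x(j)-G_x(j)=\sum_{b\text{ light}}V_x(b)\bigl(\1\{q(\pi(b),z)=j\}-\lambda(j)\bigr).
\]
The terms with $b\in T$ contribute at most $k\delta$ in absolute value. The remaining sum has mean zero and variance at most $\delta$. Thus $\E|W^z_x(j)-G_x(j)|\le k\delta+\sqrt\delta$.

By uniform continuity of mutual information on matrices of fixed size,
\[
\E\,I_\phi(P,\pi V)\le I(P,V^{[\delta]})+\kappa(\delta),
\]
where $\kappa(\delta)\to0$ as $\delta\downarrow0$ and $\kappa$ does not depend on $V$. Some injection does no better than the average. Hence $\inf_{W\in\W}I_\phi(P,W)\le J+\kappa(\delta)$, and we let $\delta\downarrow0$.
\end{proof}

\section{Additional examples}\label{sec:examples}

\subsection{The capacity can lie strictly between the two one-letter formulas}

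\begin{example}
Let $\X=\{0,1\}$, and for $N\in\N$ define $V^N$ as follows. With probability $1/2$ the output is a symbol reserved for the input $x$. Otherwise it is uniform on a set of $N$ further symbols. The two such sets are disjoint. Let $\W$ be obtained from $\V=\{V^N:N\in\N\}$ by unknown labelling.

Every member of $\W$ is noiseless, so the right-hand side of \eqref{eq:BBT} is $\log2$. Front ends without training give zero, because all labels can be placed in one cell. For $\delta\le1/2$ and large $N$, the channel $(V^N)^{[\delta]}$ is an erasure channel with erasure probability $1/2$. For the other $N$ it is noiseless. Theorem~\ref{thm:labels} gives $C=\tfrac12\log2$.
\end{example}

\subsection{No fixed amount of training suffices}

\begin{example}\label{ex:poly}
Let $\X=\{0,1\}$ and $\Y=\bigcup_p\{p\}\times\mathbb F_p^2$, where $p$ ranges over the primes. Fix $K\ge2$. For each prime $p\ge K$ and each polynomial $g$ over $\mathbb F_p$ of degree less than $K$, consider the channel
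\[
x\longmapsto(p,T,g(T)+x),\qquad T\text{ uniform on }\mathbb F_p.
\]
Let $\W_K$ be the family of these channels.

Its capacity is $\log2$. If zeros are sent, the expected time until $K$ distinct values of $T$ have appeared is at most $K^2$. The receiver then knows $g$ and can read every later input. So training with $k$ zeros gives $I_\phi(P,W)\ge(1-K^2/k)\log2$ for uniform $P$.

On the other hand, every front end with training length $k\le K-2$ has $\inf_{W\in\W_K}I_\phi(P,W)=0$. To see this, choose $g$ uniformly and condition on the training output $z$. At the points $t$ not seen in training, the values $g(t)$ are uniform and pairwise independent. Put $\lambda(j)=p^{-2}\,\#\{(t,v):q((p,t,v),z)=j\}$. Then
\[
\E|W^z_x(j)-\lambda(j)|\le k/p+p^{-1/2}\qquad\text{for }x=0,1.
\]
Since $\lambda$ does not depend on $x$, the average of $I_\phi(P,W)$ tends to zero as $p\to\infty$.

It follows from Theorem~\ref{thm:capacity} that $\bigcup_K\W_K$ has capacity zero. This is so although it is an increasing-degree union of families of capacity $\log 2$, all of whose members are noiseless.
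\end{example}

\section{Summary}

Theorem~\ref{thm:capacity} gives the capacity of every memoryless compound channel. It is the classical expression, evaluated on the weak-$*$ closure of the family at all block lengths. By Theorem~\ref{thm:duality} it is also the best rate of a receiver that trains and then quantizes letter by letter. For finite inputs, Theorems~\ref{thm:strong} and~\ref{thm:feedback} add a uniform strong converse and the feedback capacity.

The formula uses only single-letter input laws, but it is not a finite-dimensional optimization: Example~\ref{ex:poly} shows that the training length cannot be bounded in advance. We have not treated strong converses or feedback for infinite input alphabets, nor the error exponents of these channels.

\appendix

\section{Proofs for Section~\ref{sec:prelim}}\label{app}

\begin{proof}[Proof of Lemma~\ref{lem:front}]
Consider stochastic matrices $V$ with rows indexed by $\supp P$ and columns indexed by the range of $q$. They form a compact set on which $I(P,V)$ is continuous. So $I(P,V)$ is a uniform limit of polynomials in the entries of $V$. For a monomial, Fubini's theorem gives
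\[
\int\prod_{t=1}^sW^z_{x_t}(j_t)\,W_\bu(dz)
=W_{(x_1,\dots,x_s,\bu)}\bigl\{(y_1,\dots,y_s,z):q(y_t,z)=j_t\text{ for all }t\bigr\}.
\]
This is a coordinate of $W$ in $\Gen$. Thus $I_\phi(P,\cdot)$ is a uniform limit on $\Ch$ of functions that are continuous on $\Gen$. As $\Ch$ is dense, these functions converge uniformly on $\Gen$, and the limit is the required extension.

Data processing gives $I_\phi\le I$ on $\Ch$. Continuity of $I_\phi$ and \eqref{eq:envelope} extend the inequality to $\Gen$.

Finally, given front ends $(\bu_i,q_i)$, concatenate the training words and put $q(y,(z_i)_i)=(q_i(y,z_i))_i$. Data processing gives $I_\phi\ge I_{\phi_i}$ on $\Ch$, and hence on $\Gen$ by continuity.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:single}]
For (a), send a uniformly chosen codeword $X^n$. Fano's inequality, memorylessness and concavity give
\[
(1-\eps)\log M-\log2\le I(X^n;Y^n)\le\sum_iI(X_i;Y_i)\le nI(P,W).
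\]

For (b) and (c), let $Q$ be a probability measure that dominates $W_x$ for all letters in use, and put $p_x=dW_x/dQ$. Given the message $m$, the output has density $e^{L_m}$ with respect to $Q^{\otimes n}$, where $L_m=\sum_i\log p_{X_i}(Y_i)$. Suppose that $L_m\le\tau$ with probability at least $(1+\eps)/2$, for each $m$. Then $Q^{\otimes n}(D_m)\ge e^{-\tau}(1-\eps)/2$. Since the sets $D_m$ are disjoint,
\begin{equation}\label{eq:meta}
\log M\le\tau+\log\frac2{1-\eps}.
\end{equation}
We also use the bound $s\log^2s\le1$ on $[0,1]$. It shows that if $p_x\le b$ with $b\ge1$, then $\int\log^2p_x\,dW_x\le\log^2b+1$.

In (b), take $Q=PW$, so that $p_x\le1/P(x)$. Then $L_m$ is a sum of independent terms. Its mean is $nI(P,W)$, and its variance is at most $n\sum_xP(x)(\log^2P(x)+1)\le n(a+1)$. Chebyshev's inequality and \eqref{eq:meta} give the claim.

In (c), put $K=\sup_PI(P,W)$. There is a probability measure $Q_0$ with $H(W_x\mid Q_0)\le K$ for all $x$ \citep{Kemperman}. Take
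\[
Q=\Bigl(1-\frac1n\Bigr)Q_0+\frac1{an}\sum_xW_x.
\]
Then $p_x\le an$ and $H(W_x\mid Q)\le K+2/n$. The difference $L_m-\sum_iH(W_{X_i}\mid Q)$ is a sum of martingale increments, so its variance is at most $n(1+\log^2(an))$. Chebyshev's inequality and \eqref{eq:meta} again give the claim.
\end{proof}

\end{document}
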